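\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Complete isometries and norming vectors]{Complete isometries into
$C^*$-algebras: a proof by norming vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Blecher and Hay that characterizes
complete isometries, not necessarily onto, between $C^*$-algebras. It uses
no noncommutative Shilov boundary, and no extension or dilation theorem for
completely contractive maps. We apply the map to a matrix built from
finitely many unitaries, and examine a vector at which the image attains
its norm.
\end{abstract}

\maketitle

\section{Introduction.}

By the Banach-Stone theorem, a linear isometry of one $C(\Omega)$ space onto
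another is a weighted composition operator. Holszty\'nski \cite{Hol} found
what remains of this when the isometry is not onto:

\begin{theorem} \label{hol}
For compact Hausdorff spaces $\Omega_1, \Omega_2$, a linear contraction
$T : C(\Omega_1) \to C(\Omega_2)$ is isometric exactly when one can find a
closed set $E \subset \Omega_2$, a continuous map $\varphi$ of $E$ onto
$\Omega_1$, and a continuous unimodular function $\gamma$ on $E$, with
$T(f)|_E = \gamma \cdot (f \circ \varphi)$ for every $f$.
\end{theorem}

Isometries of one $C^*$-algebra onto another were described by Kadison
\cite{Ka}. The noncommutative form of Theorem \ref{hol} is due to Blecher
and Hay \cite[Theorem 3.1]{BH}, and extends a result of Choi and Effros on
matrix algebras \cite[7.1]{CE}. In one formulation it says that a complete
contraction $T : A \to B$ between $C^*$-algebras is a complete isometry if
and only if
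$$T(a) e = u \pi(a), \qquad u^* u \pi(a) = \pi(a) \qquad (a \in A)$$
for a projection $e \in B^{**}$, a partial isometry $u \in B^{**} e$, and a
1-1 *-homomorphism $\pi : A \to e B^{**} e$. Here $e$, $u$ and $\pi$ take
the places of $E$, $\gamma$ and $\varphi$. The full theorem has seven
equivalent conditions, and we prove all of it in Section 3.

The earlier proofs begin by extending $T^{-1}$ to a morphism on the triple
system or $C^*$-algebra generated by the range. In \cite{BH} this extension
comes from Hamana's theorem on triple envelopes \cite{Ham2}; see \cite{BL}
for the nonselfadjoint case. A second proof, for unital algebras, uses
Paulsen's $2 \times 2$ operator system and the $C^*$-envelope
\cite{BH2,Ham1}. It is noted in \cite{BH2} that for unital maps
\cite[Theorem 4.1]{CE} suffices. The shortest such route known to us applies
the Arveson-Wittstock extension theorem to $T^{-1}$, and follows this with a
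multiplicative domain argument based on Stinespring's theorem (see
\cite{Pau} for these tools, and \cite{Pi} for an argument of this kind).

We do not extend $T^{-1}$. Instead we let $J$ be the left ideal of $B$
generated by the elements
$$T(a) T(b)^* T(c) - T(a b^* c),$$
and $1-e$ its support projection. For purely algebraic reasons $T(\cdot)e$
has the form $u \pi(\cdot)$. So the only question is whether $\pi$ is 1-1,
that is, whether $T(h) \notin J$ for each positive $h$ of norm one. Given
unitaries $v_1, \dots, v_n$, the matrix $[T(v_i h v_j^*)]$ has norm $n$,
which is the largest possible for an $n \times n$ matrix of contractions.
This forces each entry to carry the $j$th coordinate of a norming vector to
the $i$th coordinate of its normalized image. One of these coordinates then
separates $T(h)$ from $J$. The argument is Lemma \ref{vec} and Proposition
\ref{key}. It needs only the GNS construction and the strict convexity of
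Hilbert space, and it treats unital and nonunital algebras together.

Several ingredients have antecedents. Chu and Wong \cite{CW} studied, for an
arbitrary isometry, the largest projection that annihilates the Jordan
versions of the elements displayed above, and showed that the compression is
isometric if $A$ is abelian. Prunaru \cite{Pr} used a one-sided ideal
generated by multiplicative defects to obtain the Choi-Effros product. That
matrices of unitaries encode multiplication is the point of Walter's
$3 \times 3$ trick \cite{Wa}, and of linearization arguments such as those
in \cite{Pi} and \cite[Section 8]{BC}. Extracting vectors from a sum of $n$
contractions of norm $n$ is a familiar device, used for example in
\cite{Haa}. What we have not seen elsewhere is the use of the matrices
$[v_i h v_j^*]$ in place of the extension theorem.

We close with notation. Ideals are norm closed, $Q_Y$ is the quotient map by
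a subspace $Y$, and $T_n$ is $T$ applied entrywise to $n \times n$ matrices.
For subspaces $X, Y$ of a $C^*$-algebra, $XY$ is the closed span of the
products. A \emph{triple system} is a closed subspace $Z$ of a $C^*$-algebra
with $Z Z^* Z \subset Z$, and a \emph{triple morphism} is a linear map $S$
with $S(a b^* c) = S(a) S(b)^* S(c)$. We regard $B$ as a subalgebra of the
von Neumann algebra $B^{**}$, whose product is separately weak* continuous.
A contraction $T : A \to B$ extends to a weak* continuous contraction
$A^{**} \to B^{**}$, also written $T$. The unital $C^*$-algebra
$\tilde{A} = A + \mathbb{C} 1 \subset A^{**}$ contains $A$ as an ideal, and
is spanned by its unitaries. Only standard $C^*$-algebra theory, as in
\cite{Ped}, is assumed.

\section{Preliminary results.}

We first recall the quotients that occur in the statement of the theorem.
The weak* closure of a left ideal $J$ of $B$ is $B^{**} p$ for a unique
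projection $p$, the \emph{support projection} of $J$. For $b \in B$ and
$x \in B^{**}$,
\begin{equation} \label{supp}
b (1-p) = 0 \iff b \in J, \qquad \qquad J x = 0 \iff p x = 0 ,
\end{equation}
by the Hahn-Banach theorem and by weak* continuity respectively. The support
projection of a right ideal $K$ is that of $K^*$. The next lemma is known
\cite{Dix,Ki}, and serves only to interpret the statement.

\begin{lemma} \label{quo}
If a left ideal $J$ and a right ideal $K$ of $B$ have support projections
$p$ and $q$, then the map $b \mapsto (1-q) b (1-p)$ on $B$ has kernel $J+K$.
\end{lemma}

\begin{proof}
The kernel contains $J+K$. If $b$ is in the kernel, then $b = bp + qb(1-p)$
lies in the weak* closure of $J+K$, and so in its norm closure. It remains
to see that $J+K$ is closed. Let $(s_\lambda)$ be a right approximate
identity in $J$ with $0 \le s_\lambda \le 1$. For $k \in K$ and $j \in J$ we
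have $k s_\lambda \in J \cap K$ and
$\limsup \| k - k s_\lambda \| = \limsup \| (k+j)(1 - s_\lambda) \|
\le \| k+j \|$. So $K/(J \cap K)$ embeds isometrically in $B/J$, and its
range $(J+K)/J$ is closed.
\end{proof}

The following conventions are those of \cite{BH}. We identify $B/(J+K)$ with
$(1-q) B (1-p)$. A map into $B/(J+K)$ is a \emph{partial triple morphism} if
it is a triple morphism when so regarded as a map into $B^{**}$. With
$e = 1-p$, the spaces $B/J$, $B/J^*$ and $B/(J+J^*)$ become $Be$, $eB$ and
$eBe$, and products of their elements are computed in $B^{**}$. Put
\begin{align*}
M_0(B/(J+J^*)) &= \{ x \in eBe : x (eBe) \subset eBe, \
(eBe) x \subset eBe \}, \\
M_{00}(B/(J+J^*)) &= \{ x \in eBe : x (eB) \subset eB, \
(Be) x \subset Be \}.
\end{align*}
Clearly $M_{00} \subset M_0$. A \emph{partial isometry of} $B/J$ is an
element $u \in Be$ such that $u^* u$ is a projection in $M_0$.

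If $I$ is a two-sided ideal of a $C^*$-subalgebra $D$ of $B$, then its
support projection $p$ is central in $D^{**} \subset B^{**}$. We identify
$D/I$ with the $C^*$-subalgebra $D(1-p)$ of $(1-p) B^{**} (1-p)$.

Suppose also that $T : A \to B$ is linear and $T(A)^* T(A) \subset D$. Then
$Z = T(A) D$ is a triple system, and a Hilbert $D$-module with inner product
$z^* w$. The formula $z = \lim_n z (z^* z)^{1/n}$ shows that
$T(A) \subset Z$, and that $N = ZI$ equals $\{ z \in Z : z^* z \in I \}$.
Thus $Z/N$ is a Hilbert $D/I$-module, with $Q_N(z)^* Q_N(w) = z^* w + I$.
We call $U \in Z/N$ a \emph{unitary} if $U^* U$ is the identity of $D/I$ and
$U (U^* z) = z$ for all $z \in Z/N$ (see Remark 1 in Section 3).

The next lemma is also well known; compare \cite[Lemma 2.10]{BH}.

\begin{lemma} \label{fac}
Let $S : A^{**} \to B^{**}$ be weak* continuous and linear, and a triple
morphism on $A$. Then $u = S(1)$ is a partial isometry, $\pi = u^* S(\cdot)$
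is a *-homomorphism, and
$$S(a) = u \pi(a), \qquad u^* u \pi(a) = \pi(a), \qquad
S(a)^* S(b) = \pi(a^* b).$$
\end{lemma}

\begin{proof}
By weak* continuity in each variable, $S$ is a triple morphism on $A^{**}$.
Hence $S(a) = u u^* S(a) = S(a) u^* u$. So $u$ is a partial isometry, the
first two formulas hold, and
$$\pi(a^* b) = u^* S(1 a^* b) = u^* u S(a)^* S(b) = S(a)^* S(b)
= S(a)^* u u^* S(b) = \pi(a)^* \pi(b).$$
Taking $b = 1$ gives $\pi(a^*) = \pi(a)^* u^* u = \pi(a)^*$, and it follows
that $\pi$ is multiplicative.
\end{proof}

For the rest of this section $T : A \to B$ is a linear contraction. Define
its \emph{defects} by
$$\Delta(a,b,c) = T(a) T(b)^* T(c) - T(a b^* c).$$
Let $J$ and $K$ be the left and the right ideal of $B$ generated by the
defects with $a,b,c \in A$. Let $p$ and $q$ be their support projections,
and put $e = 1-p$. Let $D$ be the $C^*$-algebra generated by $T(A)^* T(A)$,
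and put $I = D \cap J$.

\begin{lemma} \label{alg}
With this notation:
\begin{itemize}
\item[(1)] $e$ commutes with $D$, and $S = T(\cdot) e$ is a triple morphism
on $A$;
\item[(2)] $I$ is a two-sided ideal of $D$, with support projection $p$;
\item[(3)] $T(a)(1-p) = (1-q) T(a) (1-p) = (1-q) T(a)$ for $a \in A$.
\end{itemize}
\end{lemma}

\begin{proof}
Throughout, $\Delta$ denotes a defect with arguments in $A$, so that
$\Delta e = 0$.

(1) Let $d = T(x)^* T(y)$, where $x, y \in A$. Expanding both sides shows
that
$$\Delta(a,b,c) \, d = T(a) T(b)^* \Delta(c,x,y) + \Delta(a,b,c x^* y)
- \Delta(a b^* c,x,y).$$
Hence $J d e = 0$, and so $p d e = 0$. The same holds for $d^*$, so $e$
commutes with $d$, and thus with $D$. Consequently
$S(a) S(b)^* S(c) = T(a) T(b)^* T(c) e = S(a b^* c)$.

(2) By \eqref{supp}, $I$ is the kernel of the *-homomorphism $d \mapsto de$
on $D$. Its support projection $p'$ satisfies $p' \le p$, since $Ie = 0$.
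Each $\Delta^* \Delta$ lies in $D \cap J = I$, so $\Delta (1-p') = 0$. Thus
$J(1-p') = 0$, and $p \le p'$.

(3) Since $\Delta^* T(a) \in D$, we have
$\Delta^* T(a) e = e \Delta^* T(a) = 0$. So $K^* T(a) e = 0$, which gives
$q T(a) (1-p) = 0$. Apply this to the map $a \mapsto T(a^*)^*$, whose
defects are the adjoints of those of $T$. We get $(1-q) T(a) p = 0$, and (3)
follows.
\end{proof}

So far $e$ might be zero. The hypothesis of complete isometry enters only
through the following lemma.

\begin{lemma} \label{vec}
Suppose that $T$ is a complete isometry. Let $h \in A$ be positive of norm
one, and let $F$ be a finite nonempty set of unitaries in $\tilde{A}$. Then
in some representation of $B^{**}$ there are unit vectors $\xi_v, \eta_v$
$(v \in F)$ such that, for all $v, w \in F$,
\begin{equation} \label{move}
T(v h w^*) \xi_w = T(v w^*) \xi_w = \eta_v, \qquad
T(v w^*)^* \eta_v = \xi_w .
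\end{equation}
\end{lemma}

\begin{proof}
Let $n = |F|$, and let $C$ be the column with entries $v \in F$. The matrix
$[v h w^*] = C h C^*$ lies in $M_n(A)$, and has norm
$\| h^{1/2} C^* C h^{1/2} \| = n$. So $Y = [T(v h w^*)]$ has norm $n$. Take
the GNS representation of a state of $M_n(B^{**})$ with value $n^2$ at
$Y^* Y$. Like every unital representation of $M_n(B^{**})$, it is the
amplification to $H^n$ of a representation of $B^{**}$ on a Hilbert space
$H$. Thus there are $\xi = (\xi_w)$ and $\eta = (\eta_v)$ in $H^n$ with
$\| \xi \|^2 = \| \eta \|^2 = n$ and $Y \xi = n \eta$. The entries of $Y$
are contractions, so
$$\sum_{v,w \in F} \| T(v h w^*) \xi_w - \eta_v \|^2 \; \le \;
n \| \xi \|^2 + n \| \eta \|^2
- 2 \, \mathrm{Re} \, \langle Y \xi, \eta \rangle \; = \; 0 .$$
Hence $T(v h w^*) \xi_w = \eta_v$. In particular
$\| \eta_v \| \le \| \xi_w \|$ for all $v, w$. Since
$\| \xi \|^2 = \| \eta \|^2 = n$, all of these norms equal $1$.

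Now $h$ is the midpoint of the contractions $1$ and $2h-1$. So the unit
vector $\eta_v$ is the midpoint of $T(v w^*) \xi_w$ and
$T(v (2h-1) w^*) \xi_w$, which lie in the unit ball. By strict convexity,
$T(v w^*) \xi_w = \eta_v$. Finally, $T(v w^*)^* \eta_v$ has norm at most $1$
and has inner product $1$ with $\xi_w$, so it equals $\xi_w$.
\end{proof}

\begin{proposition} \label{key}
If $T$ is a complete isometry and $h \in A$ is positive of norm one, then
$T(h) \notin J$.
\end{proposition}

\begin{proof}
The finite sums $j = \sum_k y_k \Delta_k$, where $y_k \in B$ and the
$\Delta_k$ are defects with arguments in $A$, are dense in $J$. Fix such a
$j$. Expanding the arguments in unitaries, we rewrite $j$ as a finite sum of
terms $y \Delta(a,b,c)$ with $a, b, c$ unitary in $\tilde{A}$. Apply Lemma
\ref{vec} to the set $F$ consisting of $1$ and of the unitaries $c$,
$b^* c$, $a b^* c$ for each of these terms. Using \eqref{move} with $(v,w)$
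equal in turn to $(c,1)$, $(c,b^*c)$, $(ab^*c,b^*c)$ and $(ab^*c,1)$, we get
$$T(a) T(b)^* T(c) \xi_1 = T(a) T(b)^* \eta_c = T(a) \xi_{b^* c}
= \eta_{a b^* c} = T(a b^* c) \xi_1 .$$
Thus $j \xi_1 = 0$, whereas $T(h) \xi_1 = \eta_1$. Therefore
$\| T(h) - j \| \ge 1$.
\end{proof}

\section{The Banach-Stone theorem for complete isometries.}

The conditions below are numbered as in \cite[Theorem 3.1]{BH}. Identities
involving $a$ are required for all $a \in A$.

\begin{theorem}[Blecher and Hay] \label{main}
For a linear complete contraction $T : A \to B$ between $C^*$-algebras,
conditions {\rm (i)--(v)} are equivalent.
\begin{itemize}
\item[(i)] $T$ is completely isometric.
\item[(ii)] For some $C^*$-subalgebra $D$ of $B$ and some two-sided ideal
$I$ of $D$, with support projection $p$, one has
$$T(a)(1-p) = u \pi(a), \qquad u^* u \pi(a) = \pi(a),$$
where $\pi$ is a *-isomorphism of $A$ onto
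$D/I \subset (1-p) B^{**} (1-p)$ and $u \in B^{**}$ is a partial isometry.
\item[(iii)] For some left ideal $J$ and right ideal $K$ of $B$, the map
$Q_{J+K} \circ T$ is a 1-1 partial triple morphism.
\item[(iv)] For some projections $p, q \in B^{**}$ one has
$$T(a)(1-p) = (1-q) T(a) (1-p) = (1-q) T(a),$$
and this \emph{reducing $\wedge$-compression} of $T$ is a 1-1 triple
morphism.
\item[(v)] For some projection $p \in B^{**}$ one has
$$T(a)(1-p) = u \pi(a), \qquad u^* u \pi(a) = \pi(a),$$
where $\pi : A \to (1-p) B^{**} (1-p)$ is a 1-1 *-homomorphism and
$u \in B^{**}(1-p)$ is a partial isometry.
\end{itemize}
When $A$ is unital, the following two conditions may be added to the list.
\begin{itemize}
\item[(vi)] For some left ideal $J$ of $B$ one has
$$Q_J(T(a)) = u \pi(a), \qquad \pi(a) = u^* Q_J(T(a)),$$
where $\pi : A \to M_{00}(B/(J+J^*))$ is a 1-1 *-homomorphism and $u$ is a
partial isometry of $B/J$.
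\item[(vii)] For some $C^*$-subalgebra $D \supset T(A)^* T(A)$ of $B$ and
some two-sided ideal $I$ of $D$ one has
$$Q_N(T(a)) = U \pi(a),$$
where $Z = T(A) D$, $N = ZI$, $\pi : A \to D/I$ is a *-isomorphism, and $U$
is a unitary of $Z/N$.
\end{itemize}
Moreover, if {\rm (i)} holds then one can arrange that $p$ commutes with
$T(A)^* T(A)$ in {\rm (ii), (iv)} and {\rm (v)}; that whichever of $J$, $K$
one prefers is $\{0\}$ in {\rm (iii)}; that $u = Q_J(T(1))$ in {\rm (vi)}
and $U = Q_N(T(1))$ in {\rm (vii)}; and that $u$ in {\rm (ii)} and {\rm (v)}
is the weak* limit of $T(a_\lambda)(1-p)$ for every contractive approximate
identity $(a_\lambda)$ of $A$.
\end{theorem}

\begin{proof}
Assume (i), and take $J, K, p, q, e, D, I$ and $S = T(\cdot) e$ as in Lemma
\ref{alg}. In particular $p$ commutes with $T(A)^* T(A)$. By Lemma
\ref{fac}, $S = u \pi(\cdot)$ and $u^* u \pi(\cdot) = \pi$, where
$$u = T(1) e, \qquad \pi(a) = e T(1)^* T(a) e .$$
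From now on we restrict $S$ and $\pi$ to $A$. If $\pi$ were not 1-1, its
kernel would contain a positive $h$ of norm one. Then $T(h) e = 0$, so
$T(h) \in J$ by \eqref{supp}, contrary to Proposition \ref{key}. Hence $\pi$
is 1-1, and so is $S$. This proves (v). The description of $u$ as a limit
holds because $a_\lambda \to 1$ weak* in $A^{**}$.

The other conditions are restatements. Lemma \ref{alg}(3) gives (iv). It
also gives (iii) for each of the pairs $(J,K)$, $(J,\{0\})$ and $(\{0\},K)$,
since in each case the quotient map composed with $T$ is identified with
$S$. The *-homomorphism $d \mapsto de$ on $D$ takes $T(a)^* T(b)$ to
$S(a)^* S(b) = \pi(a^* b)$, so its range is $\pi(A)$. With Lemma
\ref{alg}(2), this gives (ii).

Let $A$ be unital. Then $u = Q_J(T(1))$, and $\pi(a) = de = ed$ with
$d = T(1)^* T(a) \in D$. For $b \in B$ we have $(be) \pi(a) = (bd) e$ and
$\pi(a) (eb) = e (db)$. So $\pi$ maps into $M_{00}(B/(J+J^*))$, which
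therefore contains the projection $u^* u = \pi(1)$. This gives (vi). For
(vii), note that $z \in Z$ satisfies $ze = 0$ exactly when $z^* z \in I$,
that is, when $z \in N$. Since $e$ commutes with $D$, the map
$z + N \mapsto ze$ identifies $Z/N$ with $Ze = u \pi(A)$, as a Hilbert
module over $D/I = \pi(A)$. It takes $Q_N(T(a))$ to $u \pi(a)$, and
$U = Q_N(T(1))$ to $u$. As $u^* u = \pi(1)$ and $u u^* u = u$, the element
$U$ is a unitary.

Conversely, each of (ii)--(vi) provides a 1-1 *-homomorphism
$\pi : A \to B^{**}$ of the form $\pi = x T(\cdot) y$, with $x, y$
contractions in $B^{**}$. For (ii), (v) and (vi), take $x = u^*$ and
$y = 1-p$, where in (vi) $p$ is the support projection of $J$. For (iii) and
(iv), apply Lemma \ref{fac} to $(1-q) T(\cdot) (1-p)$. A 1-1 *-homomorphism
is completely isometric, so for $X \in M_n(A)$,
$$\| X \| = \| \pi_n(X) \| \le \| T_n(X) \| \le \| X \| .$$
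If (vii) holds, then
$T(a)^* T(b) + I = \pi(a)^* U^* U \pi(b) = \pi(a^* b)$. So $\pi_n(X^* X)$ is
the image of $T_n(X)^* T_n(X)$ in $M_n(D/I)$, and again
$\| X \| \le \| T_n(X) \|$.
\end{proof}

{\bf Remarks.} 1. Our definition of a unitary of $Z/N$ includes the
requirement that $Z/N$ be full over $D/I$. This is the setting of \cite{BH},
as the first remark after Theorem 3.1 there explains, and it is needed for
(vii) to imply (i). Indeed, let $A = B = D = \mathbb{C}^2$, $I = \{0\}$,
$\pi = \mathrm{id}$ and $T(s,t) = (s,0)$. Then $T = U \pi(\cdot)$, where
$U = (1,0)$ is a unitary of the triple system $Z = \mathbb{C} \oplus 0$, but
$T$ is not 1-1.

2. The proof of (ii)--(vii) used only that $T$ is contractive, and that
$[T(v h w^*)]_{v,w \in F}$ has norm $|F|$ for all $h$ and $F$ as in Lemma
\ref{vec}. So a complete contraction is completely isometric as soon as it
preserves the norms of these particular matrices.

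3. The argument relies on unitaries in the domain. It does not reprove the
results of \cite{BH,BH2,BL} on maps whose domain is a general operator
space, triple system or nonselfadjoint algebra.

\medskip

The extension of $T^{-1}$ from which the earlier proofs start now comes out
as a consequence. The statement is a case of Hamana's theorem \cite{Ham2},
and its last sentence is due to Choi and Effros \cite[Theorem 4.1]{CE}.

\begin{corollary}
Let $T : A \to B$ be a complete isometry between $C^*$-algebras, and let $Z$
be the triple system generated by $T(A)$. Then there is a triple morphism
$\rho : Z \to A$ with $\rho \circ T = \mathrm{id}_A$. If $A$, $B$ and $T$
are unital, then $Z$ is the $C^*$-algebra generated by $T(A)$, and $\rho$ is
a *-homomorphism.
\end{corollary}

\begin{proof}
In the notation of the last proof, $Z = T(A) D$, and $z \mapsto ze$ is a
triple morphism of $Z$ onto $u \pi(A) = S(A)$. Put $\rho(z) = S^{-1}(ze)$.
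In the unital case $T(a) = T(1)^* T(a) \in D$, so that $Z = D$ is generated
by $T(A)$. Also $u = e$ and $S = \pi$, so that $\rho(d) = \pi^{-1}(de)$ is a
*-homomorphism.
\end{proof}

\end{document}
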